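\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Loc}{Loc}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Global determinism of semigroups\\ with commuting local units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\noindent\textbf{ABSTRACT.}
A semigroup $S$ has commuting local units if it contains a semilattice $E$ such that $S=ESE$. Examples are monoids, inverse semigroups, adequate and Ehresmann semigroups, and small categories with a zero adjoined. We prove that two semigroups with commuting local units are isomorphic whenever their power semigroups are. No finiteness, regularity or cancellation is assumed, and no continuum hypothesis is needed. A finite semigroup of this kind is determined by its power semigroup among all semigroups. The result is a common generalization of the recent global determinism theorems for monoids and for inverse semigroups, and its proof builds on both.
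\end{minipage}
\end{center}

\section{Introduction}

The nonempty subsets of a semigroup $S$, multiplied by the rule $XY=\{xy\mid x\in X,\ y\in Y\}$, form the \emph{power semigroup} or \emph{global} $P(S)$. A class of semigroups is \emph{globally determined} if $P(S)\cong P(T)$ implies $S\cong T$ for all its members $S$ and $T$. The problem of finding such classes goes back to Tamura and Shafer \cite{TS}. Mogiljanskaja \cite{Mog} showed that the class of all semigroups is not one of them, and the case of finite semigroups is recorded as open in \cite[Problem 5.1]{BKM}.

The main positive results rest on regularity, on cancellation, or on an identity element. Among regular semigroups they cover semilattices \cite{Kob}, Clifford semigroups \cite{GZ} and, by a theorem of Liu and Tringali \cite{LT}, all inverse semigroups. Under the generalized continuum hypothesis they also cover completely $0$-simple semigroups \cite{Tam} and, by a theorem of Yu and Zhao \cite{YZ}, completely regular semigroups. Cancellative semigroups were settled by Li, Tringali and Wang \cite{LTW}. Damele and Loi \cite{DL} have proved that the class of all monoids is globally determined, and they point out that their argument uses the identity throughout.

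In this paper we replace the identity by a commuting family of partial identities. A \emph{semilattice of local units} of $S$ is a subsemigroup $E$ of commuting idempotents such that for each $s\in S$ there are $e,f\in E$ with $es=s=sf$. If such an $E$ exists, we say that $S$ has \emph{commuting local units}. The idempotents outside $E$ are unrestricted. One can take $E=\{1\}$ in a monoid and the set of all idempotents in an inverse semigroup. Further examples, in general neither regular nor cancellative nor monoids, are adequate semigroups \cite{Fou}, Ehresmann semigroups \cite{Law}, small categories with a zero adjoined, and the multiplicative semigroups of rings with local units in the sense of \cite{Abr}. We will prove that \emph{the class of all semigroups with commuting local units is globally determined} (Theorem \ref{thm:main}).

An isomorphism of globals need not preserve singletons, even for finite monoids \cite{DL}. For monoids one uses the sets $\{1,a\}$ instead, an idea found in the work of Tringali and Yan \cite{TY} and developed in \cite{DL}. Without an identity there are two further difficulties. An element $t\in eSg$, with $e,g\in E$, need not lie in any local monoid $cSc$, so it has to be recognized in another way. We use the set $\{eg,t\}$. Moreover, a product $xy$ is now seen only inside sets such as $\{e,x\}\{g,y\}=\{eg,xg,ey,xy\}$, whose other members may coincide with $xy$ in many ways.

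We write $aX$ for $\{a\}X$ and $\langle X\rangle$ for the subsemigroup generated by $X$. Idempotents are ordered by $c\le e$ if $c=ce=ec$. A submonoid of a monoid always contains its identity. Two known results will be used.

\begin{lem}[{\cite[Main Theorem]{DL}}]\label{lem:DL}
Let $M$ and $N$ be monoids and let $\Phi\colon P(M)\to P(N)$ be an isomorphism. Then there is an isomorphism $\varphi\colon M\to N$ such that
\begin{enumerate}
\item $\Phi(\{1,a\})=\{1,\varphi(a)\}$ for every nonunit $a\in M$;
\item $\Phi(\{a\})=\{\varphi(a)\}$ for every regular $a\in M$;
\item $\Phi(K)=\varphi(K)$ for every submonoid $K$ of $M$.
\end{enumerate}
\end{lem}

By (i) and (ii), $\varphi$ is unique, and $\Phi^{-1}$ yields $\varphi^{-1}$.

For an idempotent $A$ of $P(S)$, let $\Loc(A)$ consist of those $X\in P(S)$ for which each of the equations $AY=X$ and $YA=X$ has $Y=X$ as its only solution in $P(S)$.

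\begin{lem}[{\cite[Section 3]{LT}}]\label{lem:LT}
Let $S$ be any semigroup and let $A,U$ be idempotents of $P(S)$.
\begin{enumerate}
\item If $X\in\Loc(A)$, then $ax=xa=x$ for all $a\in A$ and $x\in X$.
\item If $U\in\Loc(A)\subseteq U\,P(S)\,U$, then $U$ is a singleton.
\end{enumerate}
\end{lem}

From now on, $S$ is a semigroup with a semilattice $E$ of local units, $T$ is a semigroup, and $\psi\colon P(S)\to P(T)$ is an isomorphism.

In Section 2 we identify $E$ with a subsemilattice of $T$ and match the local monoids of $S$ and $T$. In Section 3 we show that $\psi$ preserves the sets $\{eg,t\}$, which gives a bijection $\eta\colon S\to ETE$. Section 4 shows that $\eta$ respects multiplication by elements of local monoids, and Section 5 that it respects all products. We refer to \cite{How} for standard terminology.

\section{On the local units of $S$}

The first argument adapts the one given for inverse semigroups in \cite[Section 4]{LT}.

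\begin{prop}\label{prop:E}
For every $e\in E$, the set $\psi(\{e\})$ is a singleton.
\end{prop}
\begin{proof}
The semilattice $A=\{a\in E\mid ae=e\}$ is an idempotent of $P(S)$, and $Ae=\{e\}$. Suppose that $AY=\{e\}$. Let $y\in Y$ and choose $b\in E$ with $by=y$. Since $e\in A$, we have $ey=e$, so $be=bey=eby=e$. Hence $b\in A$ and $y=by=e$. Together with the dual argument, this gives $\{e\}\in\Loc(A)$. By Lemma \ref{lem:LT}(i), $\Loc(A)\subseteq\{e\}P(S)\{e\}$. Now apply $\psi$ and use Lemma \ref{lem:LT}(ii) in $P(T)$.
\end{proof}

We identify $e\in E$ with the element of $\psi(\{e\})$, so that $E$ is also a subsemilattice of $T$. Since $P(eS)=\{e\}P(S)$, the map $\psi$ sends $P(eS)$ onto $P(eT)$. Likewise it sends $P(Sg)$ onto $P(Tg)$ and $P(eSg)$ onto $P(eTg)$, for all $e,g\in E$. Thus Lemma \ref{lem:DL} provides an isomorphism
\[
\eta_e\colon eSe\to eTe\qquad(e\in E).
\]
Up to and including Theorem \ref{thm:eta}, we use only the fact that $\psi$ fixes the singletons of $E$, and work inside $ESE$ and $ETE$. So these results apply to $\psi^{-1}$ as well, and they have left-right duals.

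\begin{lem}\label{lem:nested}
If $c\le e$ in $E$, then $\eta_e(c)=c$ and $\eta_e$ extends $\eta_c$.
\end{lem}
\begin{proof}
We may assume that $c<e$. Lemma \ref{lem:DL}(ii) gives $\eta_e(c)=c$, and $\eta_e(a)=\eta_c(a)$ for every unit $a$ of $cSc$. Any other $a\in cSc$ is a nonunit of both monoids. Applying $\psi$ to $\{c,a\}=c\{e,a\}$ gives $\{c,\eta_c(a)\}=\{c,\eta_e(a)\}$.
\end{proof}

\begin{lem}\label{lem:count}
Let $c\le e$ in $E$, let $Z\in P(eS)$ be finite, and put
\[
r(Z)=|\{cs\mid s\in Z,\ cs\ne s\}|.
\]
Then the equation $\{e,c\}V=\{e,c\}Z$ has exactly $2^{r(Z)}$ solutions $V\in P(eS)$.
\end{lem}
\begin{proof}
The equation reads $V\cup cV=Z\cup cZ$. A solution lies in $Z\cup cZ$ and contains every element of that set which is not fixed by $c$. Among the fixed elements, exactly those counted by $r(Z)$ may be omitted, and they may be omitted independently.
\end{proof}

\section{On the two-element subsets of $S$}

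In the next two results $e$ and $g$ are incomparable elements of $E$, and $h=eg$. For $s,t\in eSg$ we have
\begin{equation}\label{eq:rules}
se=sh,\qquad gs=hs,\qquad st=(sh)t=s(ht).
\end{equation}
Here $sh$ is a nonunit of $eSe$ and $hs$ is a nonunit of $gSg$. We call $s$ \emph{free} if $s\ne sh$ and $s\ne hs$. Let $\mathcal L(S)$ be the lattice of subsemigroups of $eSg$ containing $h$. For $L\in\mathcal L(S)$, the set $\widehat L=L\cup\{e,g\}$ is a subsemigroup of $S$. The same terminology is used in $T$.

\begin{lem}\label{lem:lattice}
There is a lattice isomorphism $L\mapsto L'$ from $\mathcal L(S)$ onto $\mathcal L(T)$ such that $\psi(\widehat L)=\widehat{L'}$, $L'h=\eta_e(Lh)$ and $hL'=\eta_g(hL)$.
\end{lem}
\begin{proof}
Put $C=\{e,g,h\}$. Consider the idempotents $Y$ of $P(S)$ with $eY=Ye=\{e,h\}$ and $gY=Yg=\{g,h\}$. The set $C$ is one of them, and each of them satisfies $YC=CY=C$. So $C$ is the least one. The same description holds in $P(T)$, and $\psi$ fixes $\{e,h\}$ and $\{g,h\}$. Hence $\psi(C)=C$.

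The sets $\widehat L$ are precisely the idempotents $X$ of $P(S)$ for which
\begin{itemize}
\item $CXC=X$ and $gXe=hXh$;
\item $eXe$ is a submonoid of $\{e\}\cup eSh$, and $gXg$ is a submonoid of $\{g\}\cup hSg$.
\end{itemize}
Indeed, $\widehat L$ has these properties. Conversely, $CXC=X$ gives $X=eXe\cup eXg\cup gXe\cup gXg$, so the other conditions force $C\subseteq X\subseteq\{e,g\}\cup eSg$.

By Lemma \ref{lem:DL}(iii), these conditions are preserved by $\psi$ and $\psi^{-1}$. The resulting bijection is an order isomorphism, because $L_1\subseteq L_2$ if and only if $\widehat{L_1}\widehat{L_2}=\widehat{L_2}$. The last two formulas follow from $e\widehat Le=\{e\}\cup Lh$ and its dual.
\end{proof}

\begin{prop}\label{prop:pair}
For every $t\in eSg$ there is $t'\in eTg$ such that
\[
\psi(\{h,t\})=\{h,t'\},\qquad t'h=\eta_e(th),\qquad ht'=\eta_g(ht).
\]
\end{prop}
\begin{proof}
Put $Z=\{h,t\}$, $Z'=\psi(Z)$, $u=th$, $v=ht$, $m=hth$, $u'=\eta_e(u)$, $v'=\eta_g(v)$ and $m'=\eta_h(m)$. By Lemma \ref{lem:nested}, $m'=hu'=v'h$. We set $m^0=m'^0=h$. Since $Zh=\{e,u\}h$ and $hZ=h\{g,v\}$, we have
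\begin{equation}\label{eq:proj}
Z'h=\{h,u'\},\qquad hZ'=\{h,v'\}.
\end{equation}
If $t=u$, then $Z=Zh$ and $t'=u'$ works. The case $t=v$ is dual. So assume that $t$ is free.

\emph{Step 1: the possible elements of $Z'$.}
Let $L=\langle h,t\rangle$ and $L_0=\langle h,u,v\rangle$. By \eqref{eq:rules}, if a member of $\mathcal L(S)$ or $\mathcal L(T)$ contains $sh$ and $hs$, then adjoining $s$ to it gives another member. In particular $L=L_0\cup\{t\}$. Since $L_0$ is the least $K\in\mathcal L(S)$ with $u\in Kh$ and $v\in hK$, we have $L_0'=\langle h,u',v'\rangle$.

Let $A=\{e,t\}$ and $K\in\mathcal L(S)$. From $Ag=Z$ and $Ae=\{e,u\}$ we get
\[
A\widehat K=Z\cup\{e,u\}(\{e\}\cup K),
\]
and this equals $e\widehat K$ if and only if $Z\subseteq K$. The same computation applies to $\psi(A)$, $Z'$ and $K'$. Therefore
\begin{equation}\label{eq:incl}
t\in K\iff Z'\subseteq K'.
\end{equation}
In particular $Z'\subseteq L'$.

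Suppose that $s\in Z'\setminus L_0'$. By \eqref{eq:proj}, $L_0'\cup\{s\}\in\mathcal L(T)$, and it lies in $L'$. As $L=L_0\cup\{t\}$, it follows that $t\notin L_0$ and $L'=L_0'\cup\{s\}$. So there is at most one such $s$, and we denote it by $t^+$. The subsemigroup $\langle h,t^+\rangle$ corresponds to a subsemigroup of $L$ not contained in $L_0$, which must be $L$ itself. Hence $u'\in L'h=\langle h,t^+h\rangle$. Since $t^+h\in\{h,u'\}$, this gives $t^+h=u'$. Dually $ht^+=v'$.

By \eqref{eq:rules}, each element of $L_0'$ has the form $am'^ib$ with $a\in\{h,u'\}$, $b\in\{h,v'\}$ and $i\ge0$. So a free element $s$ of $Z'\cap L_0'$ equals $u'm'^iv'$ for some $i$. If $sh=u'm'^{i+1}$ were $h$, we would have $m'^{i+2}=h$ and $u'=u'm'^{i+2}=m'$, whence $s=hs$. Thus $sh=u'$, and dually $hs=v'$. Moreover,
\begin{equation}\label{eq:unique}
u'm'^{i+1}=u'=u'm'^{j+1}\ \Longrightarrow\ u'm'^iv'=u'm'^{i+j+1}v'=u'm'^jv'.
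\end{equation}
So $Z'\cap L_0'$ has at most one free element, which we denote by $t^\circ$. By \eqref{eq:proj}, the elements of $Z'$ that are not free lie in $\{h,u',v'\}$. Altogether,
\[
Z'\subseteq\{h,u',v',t^\circ,t^+\},
\]
where $t^\circ$ and $t^+$ are listed only if they exist.

\emph{Step 2: removing $u'$ and $v'$.}
Suppose that $u\ne h$ and $u'\in Z'$. Then $m'=hu'\in\{h,v'\}$, so the set $\{e,h\}Z'=Z'\cup\{h,v'\}$ is unchanged by right multiplication by $\{g,h\}$. The same must hold for $\{e,h\}Z=\{h,t,v\}$, which forces $u=v$. Now every $s\in Z'\setminus\{h\}$ has $sh=u'\ne h$, so \eqref{eq:proj} gives $h\in Z'$. Then $Z'\{g,h\}=Z'$, whereas $Z\{g,h\}\ne Z$. This contradiction and its dual show that $Z'\subseteq\{h,t^\circ,t^+\}$.

If $u\ne h$ or $v\ne h$, then $h\in Z'$ by \eqref{eq:proj}. If $u=v=h$, then $Z\{g,h\}=Z$, and again $h\in Z'$. Also $Z'\ne\{h\}$. So the proposition holds unless $Z'=\{h,t^\circ,t^+\}$. In particular it holds when $t\in L_0$, and in that case $t'$ is a free element of $L_0'$.

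\emph{Step 3: the case $Z'=\{h,t^\circ,t^+\}$.}
Here $t\notin L_0$. Apply the case just settled to $\psi^{-1}$ and $t^\circ$. We obtain a free element $t_0\in L_0$ with $t_0h=u$. It has the form $um^iv=t^{i+2}$. Let $k\ge2$ be least with $t^k=t_0$. Then $u^k=t^kh=u$, so $u'^k=u'$, and \eqref{eq:unique} gives $(t^+)^k=u'm'^{k-2}v'=t^\circ$. For $j\ge0$ put $W_j=\{e,u\}^jZ\{g,h\}$, where $W_0=Z\{g,h\}$. Then
\begin{align*}
W_j&=\{h\}\cup\{u^n,\ t^n\mid 1\le n\le j+1\},\\
\psi(W_j)&=\{h,t^\circ\}\cup\{u'^n,\ (t^+)^n\mid 1\le n\le j+1\}.
\end{align*}
Hence $\psi(W_{k-1})=\psi(W_{k-2})$. But $t_0\in W_{k-1}\setminus W_{k-2}$, since $t_0$ is free, $t_0\ne t$ and $k$ is minimal. So this case cannot occur.
\end{proof}

\begin{thm}\label{thm:eta}
There is a bijection $\eta\colon S\to ETE$ such that
\begin{enumerate}
\item $\eta(cs)=c\eta(s)$ and $\eta(sc)=\eta(s)c$ for all $c\in E$ and $s\in S$;
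\item $\eta$ extends $\eta_e$ for every $e\in E$;
\item $\psi(\{eg,t\})=\{eg,\eta(t)\}$ for all $e,g\in E$ and $t\in eSg$, except possibly when $e=g$ and $t$ is a unit of $eSe$.
\end{enumerate}
\end{thm}
\begin{proof}
Define $\eta_{e,g}\colon eSg\to eTg$ as follows. If $e$ and $g$ are incomparable, let $\eta_{e,g}(t)$ be the element $t'$ of Proposition \ref{prop:pair}. Otherwise let $\eta_{e,g}$ be the restriction of $\eta_d$, where $d=\max\{e,g\}$. Each $\eta_{e,g}$ is a bijection, and its inverse is obtained from $\psi^{-1}$ in the same way. If $e,g\le d$ and $t\in eSg$, then $\{eg,t\}=e\{d,t\}g$. With Lemmas \ref{lem:DL}(i) and \ref{lem:nested}, this shows that every $\eta_{e,g}$ has property (iii), and that $\eta_{e,g}$ is a restriction of $\eta_d$ whenever $e,g\le d$.

Let $c\le e$, $t\in eSg$ and $t'=\eta_{e,g}(t)$. We claim that
\begin{equation}\label{eq:compat}
\eta_{c,g}(ct)=ct',\qquad\text{and}\qquad ct=t\ \Longrightarrow\ ct'=t'.
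\end{equation}
If $e$ and $g$ are comparable, this holds because all the maps involved are restrictions of one isomorphism $\eta_d$. Suppose that they are incomparable, and put $h=eg$. Then $c\ne g$, and the first assertion follows by applying $\psi$ to $c\{h,t\}=\{cg,ct\}$.

Assume that $ct=t$ but $ct'\ne t'$. By Lemma \ref{lem:count}, $r(\{h,t\})=r(\{h,t'\})$. This is possible only if $ct'=ch=cg$. The first assertion then gives $t=ct=cg$. Thus $t\in E\cap eSe$ and $t'=t$, so $ct'=t'$ after all. This proves \eqref{eq:compat}.

By \eqref{eq:compat} and its dual, $\eta_{e,g}$ and $\eta_{e_1,g_1}$ both agree with $\eta_{ee_1,gg_1}$ on $eSg\cap e_1Sg_1=ee_1Sgg_1$. Hence the maps $\eta_{e,g}$ combine to a map $\eta\colon S\to ETE$, and their inverses combine to an inverse of $\eta$. Property (i) follows from \eqref{eq:compat} and its dual, since $ct=(ce)t$ for $c\in E$ and $t\in eSg$.
\end{proof}

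\begin{cor}\label{cor:onto}
If $T$ has commuting local units, or if $S$ is finite, then $T=ETE$.
\end{cor}
\begin{proof}
Let $F$ be a semilattice of local units of $T$. Given $t\in T$, choose $k\in F$ with $kt=t$. By Proposition \ref{prop:E}, $\psi^{-1}(\{k\})=\{k_0\}$ for some $k_0\in S$. Choose $e\in E$ with $ek_0=k_0$. Then $ek=k$, so $et=t$. Dually $t\in TE$.

If $S$ is finite, then $|P(T)|=|P(S)|$ gives $|T|=|S|=|ETE|$.
\end{proof}

\section{On the action of the local monoids}

Assume from now on that $T=ETE$, and identify $T$ with $S$ as a set by means of $\eta$. Juxtaposition denotes the product of $S$, and $*$ denotes the product of $T$. Our aim is to show that the two coincide. We say that $\psi$ \emph{fixes} $X$ if $\psi(X)=X$. So far we know the following, for all $e,g\in E$.
\begin{description}
\item[(P1)] The two products agree if one factor lies in $E$, or if both lie in $eSe$.
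\item[(P2)] $\psi$ fixes every submonoid of $eSe$, the set $\{e,a\}$ for each nonunit $a$ of $eSe$, and the set $\{a\}$ for each regular element $a$ of $eSe$.
\item[(P3)] $\psi$ fixes $\{eg,t\}$ for $t\in eSg$, unless $e=g$ and $t$ is a unit of $eSe$.
\end{description}
The situation is symmetric in the two products, and also left-right symmetric. In the next three results, $e,g\in E$ are incomparable and $h=eg$.

\begin{lem}\label{lem:near}
If $t\in eSg$, then
\[
\{e,t\}\subseteq\psi(\{e,t\})\subseteq\{e,h,t\},\qquad \{g,t\}\subseteq\psi(\{g,t\})\subseteq\{g,h,t\}.
\]
\end{lem}
\begin{proof}
By (P2) we may assume that $t\ne h$. Put $A=\psi(\{e,t\})$. As $te$ is not a unit of $eSe$, (P3) gives $Ac=\{ec,tc\}$ for every $c\in E$. Let $s\in A$ and choose $c\in E$ with $sc=s$. Then $s=tc$ or $s=ec$, and in the latter case $s\in Ae=\{e,th\}$. So either $s=e$, or $s=sg\in Ag=\{h,t\}$. Thus $A\subseteq\{e,h,t\}$. Since $e\in Ae$ and $t\in Ag$, both $e$ and $t$ lie in $A$. The second statement is dual.
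\end{proof}

The following lemma allows us to follow a single element through $\psi$.

\begin{lem}\label{lem:member}
Let $X\subseteq eSg$ contain $h$ and $t$. Then
\[
t\in\{e,th\}*\psi(X)\qquad\text{and}\qquad t\in\psi(X)*\{g,ht\}.
\]
\end{lem}
\begin{proof}
Put $Y=X\cup\{g\}$. Since $h,t\in X$ and $tX=(th)X$, we have $\{e,t\}Y=\{e,th\}X$.

The set $Q=\{g\}\cup hSg$ is a submonoid of $gSg$, and $(gY)Q=Q$. By (P2), $(g\psi(Y))*Q=Q$. Hence $g\psi(Y)\subseteq Q$, and $g\in g\psi(Y)$ because $hSg$ is a right ideal of $gSg$ not containing $g$. Choose $s\in\psi(Y)$ with $gs=g$. Then $t*s=t*g*s=t$. By Lemma \ref{lem:near} and (P2),
\[
t\in\psi(\{e,t\})*\psi(Y)=\{e,th\}*\psi(X).
\]
The second statement is dual.
\end{proof}

\begin{prop}\label{prop:one}
If $x\in eSh$ and $y\in hSg$, then $xy=x*y$.
\end{prop}
\begin{proof}
We begin with a variant of the test used in \cite{DL} for products of submonoids. Let $H$ and $K$ be submonoids of $eSe$ and $gSg$, respectively. If $t\in HK$, then $H\{h,t\}K=HK$, so $t\in H*\{h,t\}*K=H*K$ by (P2) and (P3). By symmetry,
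\begin{equation}\label{eq:HK}
HK=H*K.
\end{equation}

Put $z=xy$ and $w=x*y$, and suppose that $z\ne w$. By (P1), $zh=x(yh)=wh$, and dually $hz=hw$. So $z$ and $w$ do not both lie in $eSh$, nor both in $hSg$. If one lies in $eSh$ and the other in $hSg$, say $z=zh$ and $w=hw$, then $z=wh\in hSg$, which we have just excluded. By symmetry we may therefore assume that $w\notin eSh\cup hSg$.

Write $x^0=e$ and $y^0=g$, and put
\begin{align*}
H&=\{x^i\mid i\ge0\}, & H_2&=\{x^i\mid i\ge 0,\ i\ne1\},\\
K&=\{y^j\mid j\ge0\}, & K_2&=\{y^j\mid j\ge 0,\ j\ne1\}.
\end{align*}
By \eqref{eq:HK}, $w=x^iy^j$ for some $i,j$. Here $i,j\ge1$, and $(i,j)\ne(1,1)$ because $w\ne z$. Thus $w\in H_2K\cup HK_2$. Using \eqref{eq:HK} again, we get
\[
w=x^k*y^l\quad\text{with}\quad k,l\ge1,\ (k,l)\ne(1,1).
\]
Similarly $z=x^a*y^b$ for some $a,b\ge0$. If $a=0$ or $b=0$, then $z$ is $h$ or a positive power of $x$ or of $y$. Repeated use of $x^iy^j=x^{i-1}zy^{j-1}$ then lowers one exponent to $0$ and gives $w\in eSh\cup hSg$. Hence $a,b\ge1$.

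The maps $\alpha(t)=x^{a-1}*t*y^{b-1}$ and $\beta(t)=x^{k-1}*t*y^{l-1}$ on $eSg$ commute, and $\alpha(w)=z$, $\beta(w)=w$. Since $k\ge2$ or $l\ge2$, the value $\beta(t)$ depends only on $ht$ or only on $th$. So $\beta(z)=\beta(w)$, and
\[
z=\alpha\beta(w)=\beta\alpha(w)=\beta(z)=w,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:action}
Let $e\in E$ and $x\in eSe$. Then $xy=x*y$ for all $y\in eS$, and $yx=y*x$ for all $y\in Se$.
\end{thm}
\begin{proof}
By duality it suffices to prove the first statement. Choose $g\in E$ with $yg=y$. If $e$ and $g$ are comparable, (P1) applies. So let them be incomparable, and put $h=eg$ and $D=eSh=eSe\cap eSg$. If $y\in D$, then (P1) applies again. If $x\in D$, then $xy=x(hy)$ and Proposition \ref{prop:one} applies. Assume therefore that $x,y\notin D$. Put $z=xy$ and $w=x*y$, and suppose that $z\ne w$. By (P1),
\[
c:=zh=x(yh)=wh.
\]

The set $D$ is the least $L\in\mathcal L(S)$ with $Lh=eSh$. By Lemma \ref{lem:lattice}, $\psi$ fixes $\widehat D$, and hence also $\widehat Dg=\{g\}\cup D$. By Lemma \ref{lem:near}, it fixes
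\[
D_t:=D\cup\{t\}=\{e,t\}(\{g\}\cup D)\qquad(t\in eSg).
\]
If $x$ is a unit of $eSe$, then $xD_y=D_z$ and $z\notin D$. Applying $\psi$ gives $D_w=D_z$, so $w=z$. Hence $x$ is a nonunit and $\psi$ fixes $\{e,x\}$. Now $z\in D_y$ if and only if $\{e,x\}D_y=D_y$, and this holds if and only if $w\in D_y$.

\emph{Case 1: $z,w\in D_y$.}
Since $zh=wh$, the elements $z$ and $w$ are not both in $D$. So one of them is $y$, and the other is $c=yh$. By symmetry, let $z=c$ and $w=y$. Note that $xc=c$ and $ye=c$.

Let $B=\psi^{-1}(\{e,y\})$. It contains $y$, by Lemma \ref{lem:near} for $\psi^{-1}$. The distinct sets $B\cup\{c\}$ and $B\setminus\{c\}$ are both solutions $V\in P(eS)$ of $\{e,x\}V=\{e,x\}B$, and they have the same product $Ve$. Applying $\psi$, we obtain two distinct solutions $V\in P(eS)$ of
\[
\{e,x\}*V=\{e,x\}*\{e,y\}=\{e,x,y\}
\]
with the same product $Ve$. Every solution lies in $\{e,x,y\}$. It contains $e$ because $x$ is a nonunit, and it contains $y$ because $y\notin eSe$. So the two solutions are $\{e,y\}$ and $\{e,x,y\}$. Their products with $e$ are $\{e,c\}$ and $\{e,x,c\}$, which are different. This is a contradiction.

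\emph{Case 2: $z,w\notin D_y$.}
Let $X=\{e,x\}\{h,y\}=\{h,xh,y,z\}$. Then $\psi(X)=\{h,xh,y,w\}$, and Lemma \ref{lem:member} gives $z\in\{e,c\}*\{h,xh,y,w\}$. As $z\notin D_y$ and $z\ne w$, it follows that $z\in\{c*y,c*w\}$. Since $c\in D$, Proposition \ref{prop:one} shows that $z\in\{cy,cw\}$. By symmetry, $w\in\{cy,cz\}$.

If $z=cw$, then $c=zh=c(wh)=c^2$. Since $w\in cS$, this gives $z=cw=w$. So $z=cy$. In the same way $w=cy$, a contradiction.
\end{proof}

\section{Global determinism of semigroups with commuting local units}

Let $x,y\in S$. Choose $e,f_1,f_2,g\in E$ with $ex=x=xf_1$ and $f_2y=y=yg$, and put $f=f_1f_2$. Then $xy=(xf)(fy)$ and $x*y=(xf)*(fy)$. So it is enough to compare
\[
z=xy\quad\text{and}\quad w=x*y\qquad(x\in eSf,\ y\in fSg).
\]
If $f$ is comparable with $e$ or with $g$, then $z=w$ by Theorem \ref{thm:action}. We may thus suppose that $f$ is incomparable with both. Put $p=ef$ and $q=fg$. Since $px,yq\in fSf$, Theorem \ref{thm:action} gives
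\begin{equation}\label{eq:pq}
pz=pw,\qquad zq=wq.
\end{equation}
For $X=\{e,x\}\{g,y\}=\{eg,xg,ey,z\}$, Lemma \ref{lem:near} gives
\begin{equation}\label{eq:X}
\{eg,xg,ey,w\}\subseteq\psi(X)\subseteq\{eg,xg,ey,efg,w\}.
\end{equation}

Call $s\in\{z,w\}$ \emph{left tied} if $s=nz=nw$ for some $n\in eSe$, and \emph{right tied} if $s=zm=wm$ for some $m\in gSg$. By Theorem \ref{thm:action}, these notions do not depend on which of the two products is used.

\begin{lem}\label{lem:tied}
Suppose that each $s\in\{z,w\}$ satisfies both of the following conditions:
\begin{enumerate}
\item $s$ is left tied or $s=sq$;
\item $s$ is right tied or $s=ps$.
\end{enumerate}
Then $z=w$.
\end{lem}
\begin{proof}
Suppose that $z\ne w$. It is then impossible for one of them to be left tied and the other right tied. Indeed, $z=nw$ and $w=zm=wm$ give $z=nwm=zm=w$, and the other case is symmetric.

If $z$ is not left tied, then $z=zq=wq$ by (i) and \eqref{eq:pq}, so $z$ is right tied. Then $w$ is not left tied, and $w=wq=z$. Hence $z$ is left tied. Dually, $w$ is right tied, a contradiction.
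\end{proof}

By symmetry and duality, in each application of this lemma we need only verify (i) for $z$.

\begin{prop}\label{prop:loop}
If $e,f\in E$, $x\in eSf$ and $y\in fSe$, then $xy=x*y$.
\end{prop}
\begin{proof}
We use the notation above with $g=e$. Thus $e$ and $f$ may be assumed incomparable, and $p=q<e$. Put $M=eSe$. Both $z$ and $w$ lie in $M$, where the two products agree.

Suppose first that $z$ is a unit of $M$. By Theorem \ref{thm:action} we may replace $y$ by $yz^{-1}$, and so assume that $xy=e$. Then $k=yx$ is an idempotent of $fSf$, with $xk=x$ and $ky=y$. By (P2), the sets $U=\psi(\{x\})$ and $V=\psi(\{y\})$ satisfy $U*V=\{e\}$, $V*U=\{k\}$ and $U=e*U=U*k$. For $a,a_1\in U$ and $b\in V$ we get $a=a*k=a*b*a_1=a_1$. So $U=\{x^\circ\}$ is a singleton, and dually so is $V=\{y^\circ\}$.

Now $\{p,x\}\{y\}=\{e,py\}$, and $py$ is a nonunit of $M$. By (P2) and (P3), $e\in\{py^\circ,x*y^\circ\}$. Since $pe\ne e$, we must have $x*y^\circ=e$. Using Theorem \ref{thm:action}, we obtain
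\[
x=x*k=x*y^\circ*x^\circ=x^\circ.
\]
Dually $y=y^\circ$. Hence $w=e=z$.

By symmetry we may now assume that $z$ and $w$ are distinct nonunits of $M$. Let $J=MpM$. For $b\in M$ we have $pbx\in fSf$, so two applications of Theorem \ref{thm:action} give $pbz=(pbx)*y=pbw$. Therefore
\begin{equation}\label{eq:J}
nz=nw\qquad(n\in J).
\end{equation}
The elements $xe$, $ey$ and $p$ lie in $J$. So the submonoid $Q=\{e\}\cup J$ satisfies $QX=Q\cup\{z\}=Q\{e,z\}$. Applying $\psi$ and using \eqref{eq:X}, we find that $Q\cup\{w\}=Q\cup\{z\}$. Hence $z,w\in J$, and both $X$ and $\psi(X)$ lie in $Q$.

The sets $K_0=\{e\}\cup Jz$ and $K_1=K_0\cup\{z\}$ are submonoids of $M$. As $z\in X\subseteq Q$, we have $XK_1=XK_0$. Therefore
\[
z\in\psi(X)K_1=\psi(X)K_0\subseteq\psi(X)\cup Jz.
\]
If $z\in Jz$, then $z$ is left tied by \eqref{eq:J}. Otherwise $z\in\{ey,p,xe\}$ by \eqref{eq:X}. The first two possibilities give $z=pz\in Jz$, and the third gives $z=zq$. So Lemma \ref{lem:tied} applies and yields $z=w$, a contradiction.
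\end{proof}

\begin{thm}\label{thm:main}
Let $S$ be a semigroup with commuting local units, and let $T$ be a semigroup with $P(S)\cong P(T)$. If $T$ has commuting local units, or if $S$ is finite, then $S\cong T$. In particular, the class of all semigroups with commuting local units is globally determined.
\end{thm}
\begin{proof}
By Theorem \ref{thm:eta} and Corollary \ref{cor:onto}, $\eta$ is a bijection from $S$ onto $T$. It remains to prove that $z=w$, in the notation introduced at the beginning of this section.

If $e$ and $g$ are comparable, then $x\in dSf$ and $y\in fSd$ for $d=\max\{e,g\}$, and Proposition \ref{prop:loop} applies. So let $e$ and $g$ be incomparable, put $h=eg$, and suppose that $z\ne w$. Since $hx\in gSf$ and $y\in fSg$, Proposition \ref{prop:loop} gives $hz=hw$. Dually $zh=wh$.

The set $X\subseteq eSg$ contains $h$ and $z$. By Lemma \ref{lem:member}, $z\in\psi(X)*\{g,hz\}$. There are two possibilities.

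If $z=s*(hz)$ with $s\in\psi(X)$, put $n=sh\in eSh$. By Proposition \ref{prop:one}, $z=n(hz)=nz$. Also $nz=n(hw)=nw$. So $z$ is left tied.

If $z\in\psi(X)$, then $z\in\{h,ey,efg,xg\}$ by \eqref{eq:X}. In the first three cases $z=hz=hw$ or $z=pz=pw$, so $z$ is left tied. In the last case $z=zq$.

Lemma \ref{lem:tied} now gives $z=w$, a contradiction. Thus $\eta$ is an isomorphism.
\end{proof}

For a small category $\mathcal C$, let $\mathcal C^0$ be the semigroup consisting of its morphisms and a new element $0$, in which all undefined composites are $0$.

\begin{cor}
\begin{enumerate}
\item The following classes of semigroups are globally determined: adequate semigroups, Ehresmann semigroups, and multiplicative semigroups of rings with local units in the sense of \cite{Abr}.
\item Small categories $\mathcal C$ and $\mathcal D$ are isomorphic if and only if $P(\mathcal C^0)\cong P(\mathcal D^0)$.
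\item Let $S$ be a finite semigroup with $S^2=S$ whose idempotents are central, for instance a finite commutative semigroup with $S^2=S$. Then every semigroup $T$ with $P(T)\cong P(S)$ is isomorphic to $S$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) In each case the definition provides a set of commuting idempotents that contains a left and a right identity for every element. This set generates a semilattice of local units.

(ii) The identity morphisms together with $0$ form a semilattice of local units of $\mathcal C^0$. So $P(\mathcal C^0)\cong P(\mathcal D^0)$ implies $\mathcal C^0\cong\mathcal D^0$. The identity morphisms are exactly the nonzero elements $i$ with $ix,xi\in\{x,0\}$ for all $x$, so a semigroup isomorphism restricts to an isomorphism of categories. The converse is clear.

(iii) In a finite semigroup, every sufficiently long product has the form $aeb$ with $e$ idempotent. As $S=S^n$ for all $n$, each $s\in S$ has this form, and then $es=s=se$. So the idempotents form a semilattice of local units.
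\end{proof}

\begin{rem}
If ZFC is consistent, the requirement that the local units commute cannot be dropped in ZFC. In a left zero semigroup every element is its own two-sided local unit, and the global is again a left zero semigroup. So if $2^{\aleph_0}=2^{\aleph_1}$, the left zero semigroups of orders $\aleph_0$ and $\aleph_1$ have isomorphic globals. In particular, Theorem \ref{thm:main} does not contain the theorem of \cite{YZ}. We do not know whether, under the generalized continuum hypothesis, it extends to all semigroups in which every element has an idempotent left identity and an idempotent right identity.
\end{rem}

\end{document}
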